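\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}
\setenumerate{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A simpler proof of a splitting theorem]{A simpler proof of the splitting theorem for 3-manifolds with nonnegative scalar curvature and mean-convex boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
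Hong and Wang proved that a complete orientable 3-manifold with nonnegative scalar curvature and mean-convex boundary is flat once it contains an absolutely area-minimizing half-cylinder or strip. They also proved a capillary version. We give one simpler proof of both results. It does not deform the metric, and it needs neither regularity at corners nor the classification of stable capillary surfaces.
\end{abstract}
\maketitle

\section{Introduction}

By the theorem of Cheeger and Gromoll \cite{CG}, one minimizing line forces a complete manifold with nonnegative Ricci curvature to split. In dimension three an area-minimizing surface has the same effect on the universal cover. This was shown by Anderson and Rodr\'iguez \cite{AR} for bounded curvature and by Liu \cite{Liu} in general.

When only the scalar curvature is nonnegative, the topology of the surface matters. Chodosh, Eichmair and Moraru \cite{CEM} proved that an absolutely area-minimizing cylinder makes the 3-manifold flat; see \cite{CS} for a spectral version. Hong and Wang \cite{HW} found the analogue for manifolds with boundary. We give a simpler proof of their two theorems.

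\begin{theorem}\label{thm:1}
Let $(M,g)$ be a connected, orientable, complete Riemannian 3-manifold with nonnegative scalar curvature and mean-convex boundary. Suppose that a properly embedded half-cylinder or strip $\Sigma\subset M$ is absolutely area-minimizing in the free boundary sense. Then $M$ is flat and $\partial M$ is totally geodesic. Up to scaling, $M$ is covered by $\mathbb S^1\times\R^2_+$ if $\Sigma$ is a half-cylinder, and by $[0,1]\times\R^2$ if $\Sigma$ is a strip.
\end{theorem}

Here a half-cylinder is homeomorphic to $\mathbb S^1\times[0,\infty)$ and a strip to $[0,1]\times\R$. The minimizing properties are recalled in Section \ref{sec:min}.

\begin{theorem}\label{thm:2}
Let $(M,g)$ be as above and let $\theta\in(0,\pi)$. Suppose that a properly embedded, absolutely $\theta$-energy-minimizing surface $\Sigma\subset M$ is either a half-cylinder, or a strip whose boundary lines lie in different components of $\partial M$. Then the conclusions of Theorem \ref{thm:1} hold. In the case of a strip, $\theta=\pi/2$.
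\end{theorem}

The model $\{x_2\ge x_3\cot\theta\}\subset\mathbb S^1\times\R^2$ of \cite[Theorem 1.2]{HW} is isometric to $\mathbb S^1\times\R^2_+$. For strips, the models stated in \cite{HW} need the small correction made above, because the conclusion can only concern the universal cover. Indeed, $[0,1]\times\R^2$ and $[0,1]\times\R\times\mathbb S^1$ both satisfy the hypotheses of both theorems with $\theta=\pi/2$.

We keep the outline developed in \cite{AR,Liu,CCE,CEM} and followed in \cite{HW}. A perturbed Plateau problem produces minimizers close to $\Sigma$, and these yield a Jacobi field that detects the ambient curvature. The comparison of discs in Lemma \ref{lem:persist} also comes from \cite{CEM}. Three changes make the proof simpler.

First, we perturb the energy by a compactly supported volume term and leave the metric alone. The minimizers are $\mu$-bubbles in the sense of Gromov \cite{Gro}; see \cite{Zhu,APX} for their use in noncompact rigidity problems. We minimize among sets that agree with a given set outside a compact region, and we need no regularity at the edge of that region. This removes the prisms of \cite{HW}, the changes of metric along their faces, and the corner regularity of \cite{Li}.

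Second, we minimize only within a homology class. The minimizers inherit the \emph{absolute} minimizing property from $\Sigma$, up to an error that tends to zero. So the homologically$^*$ minimizing surfaces of \cite{CEM,HW} are not needed.

Third, we follow a single essential curve instead of listing topological types. One test function shows that every stable surface containing such a curve is flat. This replaces the classification in \cite{FCS,HS} and the separate rigidity theorems for annuli in \cite{Amb,Lon}. The only substantial results that we quote are the uniformization theorem and the standard regularity and compactness theory of capillary minimizers.

Section \ref{sec:stab} contains the test function argument. Section \ref{sec:min} collects what we need about minimizers, and Section \ref{sec:proof} proves both theorems.

\section{Stability of surfaces}\label{sec:stab}

\subsection{Surfaces with an essential curve}

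A \emph{curve} in a surface $S$ is either an embedded circle in the interior, or an embedded compact arc that meets $\partial S$ transversally and only at its two ends. It is \emph{essential} if it does not cut off a disc, that is, if it is not the relative boundary of a compact disc in $S$. We write $K$ for the Gauss curvature, $\eta$ for the outer conormal, and $k$ for the geodesic curvature of $\partial S$, which is positive for the unit disc.

For surfaces without boundary the next lemma is known \cite{FCS,Rei,BC,CCE}, and \cite{HS} treats capillary surfaces. Testing with a power of the conformal factor is an idea of Fischer-Colbrie and Schoen \cite{FCS}. We add a damping factor that makes the test function square integrable.

\begin{lemma}\label{lem:2d}
Let $S$ be a connected, oriented, complete Riemannian surface, possibly with boundary, that contains an essential curve. Let $P\ge0$ on $S$ and $Q\ge0$ on $\partial S$ be continuous. Suppose that
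\begin{equation}\label{eq:2d}
\int_S P\varphi^2+\int_{\partial S}Q\varphi^2\le\int_S\big(|\nabla\varphi|^2+K\varphi^2\big)+\int_{\partial S}k\varphi^2
\end{equation}
for all compactly supported Lipschitz functions $\varphi$. Then $P$, $Q$, $K$ and $k$ vanish identically.
\end{lemma}

\begin{proof}
The double of $S$ is a Riemann surface (we take $S$ itself if $\partial S=\emptyset$). If it were simply connected, then $S$ would be simply connected with empty or connected boundary. Then $S$ would be a sphere, plane, disc or half-plane, and none of these contains an essential curve. So the double has a cover with infinite cyclic fundamental group. By uniformization this cover is conformal to
\[
X=\{(x,y)\in(a,b)\times\R/\mathbb Z\},\qquad -\infty\le a<0<b\le\infty .
\]
Let $\pi:X\to S$ be the covering map followed by the fold, and put $\Gamma=\pi^{-1}(\partial S)$. The pulled-back metric $e^{-2f}(dx^2+dy^2)$ is complete. The function $f$ is continuous, and smooth up to $\Gamma$ from either side. Integrals and gradients refer to this metric unless $dx\,dy$ is written.

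Let $\varphi$ be Lipschitz with compact support in $X$. Define $\bar\varphi\ge 0$ on $S$ by summing $\varphi^2$ over the fibers of $\pi$, counting points of $\Gamma$ twice, and taking the square root. By the Cauchy--Schwarz inequality, $|\nabla\bar\varphi|^2\le\sum|\nabla\varphi|^2$. So \eqref{eq:2d} for $\bar\varphi$ gives
\begin{equation}\label{eq:lift}
\begin{split}
\int_XP\varphi^2+2\int_\Gamma Q\varphi^2
&\le\int_X\big(|\nabla\varphi|^2+K\varphi^2\big)+2\int_\Gamma k\varphi^2\\
&=\int_X\big(|\nabla\varphi|^2-2\varphi\langle\nabla\varphi,\nabla f\rangle\big).
\end{split}
\end{equation}
The equality is an integration by parts on $X\setminus\Gamma$. It uses $K=\Delta f$ and, on each side of $\Gamma$, the formula $k=e^fk_0-\partial_\eta f$. Here $k_0$ is the Euclidean curvature of $\Gamma$, which has opposite signs on the two sides.

Fix a smooth function $\psi(x)\le0$ that equals $-|x|$ outside a compact subinterval of $(a,b)$. For $\eps>0$ put $v=e^{f+\eps\psi}$. Then
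\[
\int_Xv^2=\int_Xe^{2\eps\psi}\,dx\,dy<\infty .
\]
In \eqref{eq:lift} write $f=\log v-\eps\psi$, integrate the term containing $\psi$ by parts, and take $\varphi=\xi v$. Since $|\nabla\varphi|^2-2\varphi\langle\nabla\varphi,\nabla\log v\rangle=v^2|\nabla\xi|^2-\xi^2|\nabla v|^2$, we get
\[
\int_X\xi^2\big(Pv^2+|\nabla v|^2\big)+2\int_\Gamma Q\xi^2v^2\le\int_Xv^2|\nabla\xi|^2-\eps\int_X\psi''\xi^2v^2\,dx\,dy .
\]
By completeness there are cutoff functions $\xi\nearrow1$ with $\sup|\nabla\xi|\to0$. Hence
\[
\int_X\big(Pv^2+|\nabla v|^2\big)+2\int_\Gamma Qv^2\le\eps\int_X|\psi''|e^{2f}\,dx\,dy .
\]
The last integral is finite and independent of $\eps$. Letting $\eps\to0$ shows that $P=0$, $Q=0$ and $f$ is constant. Thus $K=0$. Finally $k=e^fk_0$ on both sides of $\Gamma$, which forces $k=0$.
\end{proof}

\subsection{Capillary surfaces}

From now on $M$ is connected, oriented and complete, with scalar curvature $R\ge0$. Let $\bar N$ be the outer unit normal of $\partial M$, let $\II=\nabla\bar N$, and assume $H_{\partial M}=\operatorname{tr}\II\ge0$. A \emph{surface in $M$} is a smooth, oriented, properly embedded surface $S$ with $\partial S=S\cap\partial M$. We write $\nu$ for its unit normal, $A=\nabla\nu$ and $H=\operatorname{tr}A$.

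Fix $\theta\in(0,\pi)$, and let $h$ be a smooth function with compact support in the interior of $M$. We call $S$ \emph{$h$-stable} if $H=h$ on $S$, if $\bar N=\sin\theta\,\eta-\cos\theta\,\nu$ on $\partial S$, and if
\begin{equation}\label{eq:stab}
\int_S\big(\Ric(\nu,\nu)+|A|^2+\partial_\nu h\big)\varphi^2+\int_{\partial S}\Big(\frac{\II(\bar\nu,\bar\nu)}{\sin\theta}+\cot\theta\,A(\eta,\eta)\Big)\varphi^2\le\int_S|\nabla\varphi|^2
\end{equation}
for all compactly supported $\varphi$. Here $\bar\nu$ is a unit normal of $\partial S$ in $\partial M$. These are the first and second variation conditions for the energy $E_h$ defined in \eqref{eq:E} below; see \cite{RS} for the boundary term.

\begin{lemma}\label{lem:stable}
Let $S$ be a connected $h$-stable surface that contains an essential curve, and suppose that $\partial_\nu h\ge0$ on $S$. Then $h=0$ on $S$, and $S$ is flat and totally geodesic with geodesic boundary. Moreover, $\Ric(\nu,\nu)=0$ along $S$ and $\II=0$ along $\partial S$.
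\end{lemma}

\begin{proof}
The Gauss equation gives $\Ric(\nu,\nu)+|A|^2=\frac12(R+|A|^2+H^2)-K$. Let $\tau$ be the unit tangent of $\partial S$. Then $\II(\tau,\tau)=k\sin\theta-A(\tau,\tau)\cos\theta$. Since $H=0$ on $\partial S$, the boundary coefficient in \eqref{eq:stab} equals $H_{\partial M}/\sin\theta-k$. So \eqref{eq:2d} holds with
\[
P=\tfrac12\big(R+|A|^2+h^2\big)+\partial_\nu h,\qquad Q=H_{\partial M}/\sin\theta .
\]
By Lemma \ref{lem:2d}, $R$, $A$, $h$ and $K$ vanish on $S$, and $H_{\partial M}$ and $k$ vanish on $\partial S$. Hence $\Ric(\nu,\nu)=0$. The fields $\eta$ and $\nu$ are parallel along $\partial S$, and so is $\bar N$. Thus $\II(\tau,\cdot)=0$, and $H_{\partial M}=0$ gives $\II=0$.
\end{proof}

\section{Energy-minimizing surfaces}\label{sec:min}

All currents below are two-dimensional and integer rectifiable. We write $\M$ for mass, and $\omega$ for the area form of $\partial M$ with its boundary orientation. The two theorems differ only in the class of competitors, and we fix one of the two classes for the rest of the paper.

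\begin{definition}\label{def:min}
Let $D$ be a compact, piecewise smooth, possibly disconnected domain in a surface $S$. A \emph{competitor} for $D$ is a pair of compactly supported currents, $D'$ in $M$ and $W$ in $\partial M$, with $\partial D'=\partial D+\partial W$. In the \emph{free boundary setting} of Theorem \ref{thm:1} we take $\theta=\pi/2$, ignore $W$, and require only that $\partial D'-\partial D$ be supported in $\partial M$.

For $\delta\ge0$ and an open set $U\subset M$, we call $S$ \emph{$\delta$-minimizing in $U$} if
\begin{equation}\label{eq:min}
|D|\le\M(D')+\cos\theta\,W(\omega)+\delta
\end{equation}
for every $D\subset S\cap U$ and every competitor, which need not lie in $U$. We omit $U$ when $U=M$. \emph{Minimizing} means $0$-minimizing.
\end{definition}

Reversing the orientation of $S$ exchanges $\theta$ and $\pi-\theta$.

\begin{remark}
The hypothesis on $\Sigma$ in \cite{HW} is \eqref{eq:min} with $\delta=0$, stated for surfaces that agree with $\Sigma$ outside a compact set. As usual in codimension one, it makes no difference whether these are smooth or are currents $\Sigma-D+D'$. Indeed, moving into $W$ the part of $D'$ that lies in $\partial M$ does not increase the right side of \eqref{eq:min}. The current is then locally the boundary of an integer-valued $BV$ function, unique up to an additive integer. Mollification gives a smooth map to $\R/\mathbb Z$. By the coarea formula and Sard's theorem, some regular level set has at most the same energy, up to an arbitrarily small error. Away from the support of $D'-D$ this level set is close to $\Sigma$ and can be joined back to it.
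\end{remark}

Let $\Omega\subset M$ be a set of locally finite perimeter. Its oriented boundary splits into a part $\partial^s\Omega$ in $\partial M$ and an interior part $\partial^i\Omega$. We identify $\partial^i\Omega$ with its support. Put
\begin{equation}\label{eq:E}
E_h(\Omega)=|\partial^i\Omega|-\cos\theta\,|\partial^s\Omega|-\int_\Omega h,\qquad E=E_0 .
\end{equation}
We only compare sets whose symmetric difference is precompact, and we compute their energies in a precompact open set containing its closure. We say that $\Omega$ \emph{minimizes $E_h$ in $U$} if $E_h(\Omega')\ge E_h(\Omega)$ whenever $\Omega'\triangle\Omega\Subset U$.

\begin{lemma}\label{lem:inherit}
Suppose that $\partial^i\Omega$ is a minimizing surface and that $\Omega'\triangle\Omega\Subset M$. Then $\delta=E(\Omega')-E(\Omega)$ is nonnegative, and $\partial^i\Omega'$ is $\delta$-minimizing in every open set where it is smooth.
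\end{lemma}

\begin{proof}
Let $(D',W)$ be a competitor for a domain $D\subset\partial^i\Omega'$. For a large domain $D_0\subset\partial^i\Omega$, the pair
\[
\big(D_0+(\partial^i\Omega'-\partial^i\Omega)-D+D',\ \ \partial^s\Omega-\partial^s\Omega'+W\big)
\]
is a competitor for $D_0$. So \eqref{eq:min} gives $0\le\delta-|D|+\M(D')+\cos\theta\,W(\omega)$. Taking $D=D'=W=0$ shows that $\delta\ge0$.
\end{proof}

Given a surface $S$ transverse to $\partial M$, choose a vector field $V$ on $M$ that is tangent to $\partial M$ and satisfies $\langle V,\nu\rangle=1$ on $S$. The \emph{graph} of a small function $u$ on $S$ is obtained by moving each point $x$ along $V$ for time $u(x)$. We say that $S_j\to S$ \emph{smoothly} if, in each compact subset of $M$ and for large $j$, the oriented surface $S_j$ is the graph of a single function $u_j$, and $u_j\to0$ in $C^\infty_{\mathrm{loc}}$.

\begin{lemma}\label{lem:limit}
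Let $U_j$ be open sets increasing to $M$. If $S_j$ is $\delta_j$-minimizing in $U_j$, $\delta_j\to\delta$, and $S_j\to S$ smoothly, then $S$ is $\delta$-minimizing.
\end{lemma}

\begin{proof}
Let $(D',W)$ be a competitor for $D\subset S$, and let $D_j\subset S_j$ be the graph over $D$. The flow lines of $V$ from $\partial D$ to $\partial D_j$ form a ribbon $Z_j$ with $\M(Z_j)\to0$. Apply \eqref{eq:min} to the competitor $(D'+Z_j,W)$ for $D_j$, and let $j\to\infty$.
\end{proof}

We quote the following standard facts. The regularity is due to Taylor \cite{Tay}; see \cite[Theorem 1.1]{CEL} for Riemannian manifolds. The convergence follows from the density estimates, compactness and $\eps$-regularity in \cite[Section 2 and Theorem 3.1]{DM}, together with Schauder estimates.

\begin{proposition}\label{prop:gmt}
\leavevmode
\begin{enumerate}
\item If $\Omega$ minimizes $E_h$ in $U$, then $\partial^i\Omega\cap U$ is an embedded surface, smooth up to $\partial M$, which it meets at the angle $\theta$. If $U=M$, its components are $h$-stable with respect to the outer normal.
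\item Let $U_j$ increase to $M$, let $t_j\to t$, and let $\Omega_j$ minimize $E_{t_jh}$ in $U_j$. Then a subsequence converges in $L^1_{\mathrm{loc}}$ to a set $\Omega$ that minimizes $E_{th}$ in $M$, and $\partial^i\Omega_j\to\partial^i\Omega$ smoothly.
\end{enumerate}
\end{proposition}

We also use the strong maximum principle in the following form. If $\Omega\subset\Omega'$ both minimize $E$ in $M$, and $\partial^i\Omega$ and $\partial^i\Omega'$ share an interior point of $M$, then their components through that point coincide.

\section{Proof of the main theorems}\label{sec:proof}

The plan is to show that every interior point of a suitable cover of $M$ lies on a surface of the following kind.

\begin{definition}
A \emph{core} of a surface is an essential curve in it. Outside the free boundary setting, we require in addition that a core which is an arc join different components of $\partial M$. A \emph{leaf} is a component $S$ of a minimizing surface $\partial^i\Omega$ such that $S$ contains a core. We write $\ell(S)$ for the infimum of the lengths of its cores.
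\end{definition}

By Lemma \ref{lem:inherit} and Proposition \ref{prop:gmt}, Lemma \ref{lem:stable} applies to every leaf, with $h=0$. So a leaf is a flat cylinder, torus, half-cylinder, annulus or strip, with geodesic boundary. Inspecting these surfaces, we see that each interior point of a leaf $S$ lies on a core of length $\ell(S)$. This core is a closed geodesic, or a geodesic arc orthogonal to $\partial S$ at both ends.

\begin{lemma}\label{lem:persist}
Let $\gamma$ be a core of a leaf $S$. Suppose that a sequence of $1$-minimizing surfaces converges smoothly to a surface having $S$ as a component, and let $S_j$ be the components that approach $S$. Then the graph $\gamma_j\subset S_j$ over $\gamma$ is a core of $S_j$ for all large $j$.
\end{lemma}

\begin{proof}
This is clear if $\gamma$ joins different components of $\partial M$. So assume that $\gamma$ is closed or that we are in the free boundary setting. Suppose that, along a subsequence, $\gamma_j$ cuts off a disc $D_j\subset S_j$, always on the same side.

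Let $S'$ be the closure of the component of $S\setminus\gamma$ on that side. If $S'$ were compact, $D_j$ would be the graph over $S'$ for large $j$, and $\gamma$ would cut off a disc. So $S'$ is noncompact, and by the list above it has infinite area. For large $j$, the disc $D_j$ contains the graph over any given compact part of $S'$. Hence $|D_j|\to\infty$.

Now fix $i$. The flow lines of $V$ from $\gamma_i$ to $\gamma_j$ form a ribbon $Z_j$ of bounded area. The boundary of $D_i+Z_j$ equals $\partial D_j$ if $\gamma$ is closed, and differs from it by curves in $\partial M$ if $\gamma$ is an arc. In either case $(D_i+Z_j,0)$ is a competitor for $D_j$. Thus $|D_j|\le|D_i|+\M(Z_j)+1$ stays bounded, a contradiction.
\end{proof}

The main step is to move a leaf.

\begin{proposition}\label{prop:push}
Let $S\subset\partial^i\Omega$ be a leaf and let $p$ be an interior point of $S$. There are leaves $S_j$ that contain, over any given compact part of $S$ and for large $j$, the graph of a function $u_j\ge0$. Moreover, $u_j(p)>0$ and $u_j\to0$ in $C^\infty_{\mathrm{loc}}$.
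\end{proposition}

\begin{proof}
Let $r$ be the distance from $\exp_p(2\eps\nu)$ and let $B=\{r<4\eps\}$. For small $\eps>0$, the set $B$ is a ball in the interior of $M$, and
\begin{equation}\label{eq:ball}
\partial^i\Omega\cap B=S\cap B,\qquad r\ge2\eps\ \text{ on }\overline\Omega,\qquad\partial_\nu r<0\ \text{ on }S\cap B .
\end{equation}
Choose a smooth function $h=\chi(r)$, where $\chi$ vanishes on $[3\eps,\infty)$ and is positive and nonincreasing on $[\eps,3\eps)$. Make $\chi$ so negative near $0$ that
\begin{equation}\label{eq:neg}
\int_{B\setminus\Omega}h<0 .
\end{equation}
Note that $h\ge0$ on $\Omega$ and $h(p)>0$.

\medskip\noindent\textbf{Step 1: the perturbed problem.}
Let $t>0$, and let $U\supset B$ be open and precompact. Minimize $E_{th}$ among all sets $\Omega'$ with $\Omega'\triangle\Omega\subset\overline U$. Since $|\cos\theta|<1$, the direct method gives a minimizer $\Omega'$; see \cite[Section 19.1]{Mag}. As $\Omega$ minimizes $E$ and $h\ge0$ on $\Omega$, we have $E_{th}(\Omega'\cap\Omega)\ge E_{th}(\Omega)$. By the submodularity of perimeter,
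\[
E_{th}(\Omega'\cup\Omega)+E_{th}(\Omega'\cap\Omega)\le E_{th}(\Omega')+E_{th}(\Omega).
\]
So $\Omega'\cup\Omega$ is also a minimizer, and we may assume that $\Omega'\supset\Omega$. Comparison with $\Omega$ now gives
\[
0\le E(\Omega')-E(\Omega)\le t\int_{\Omega'\setminus\Omega}h\le Ct,\qquad C=\int_M|h| .
\]
By Lemma \ref{lem:inherit}, $\partial^i\Omega'$ is $Ct$-minimizing in $U$.

Let $U$ increase to $M$, and apply Proposition \ref{prop:gmt} and Lemma \ref{lem:limit}. We obtain a set $\Omega_t\supset\Omega$ that minimizes $E_{th}$ in $M$, such that $\partial^i\Omega_t$ is $Ct$-minimizing and $\int_{\Omega_t\setminus\Omega}h\ge0$. Next let $t\to0$ along a suitable sequence. The limit $\Omega^\eps\supset\Omega$ has minimizing boundary and satisfies $\int_{\Omega^\eps\setminus\Omega}h\ge0$. By \eqref{eq:neg}, $\Omega^\eps$ does not contain $B$. It does contain $\Omega\cap B$, so $\partial^i\Omega^\eps$ meets $B$.

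\medskip\noindent\textbf{Step 2: $\Omega^\eps\cap B\ne\Omega\cap B$.}
Suppose that these sets agree. By the maximum principle, $S$ is a component of $\partial^i\Omega^\eps$. Let $S_t$ be the component of $\partial^i\Omega_t$ that approaches $S$. It is $th$-stable, and for small $t$ it contains an essential curve by Lemma \ref{lem:persist}.

Inside $B$, the surfaces $\partial^i\Omega_t$ converge smoothly to $S$. So for small $t$, \eqref{eq:ball} shows that $r>\eps$ and $\partial_\nu r<0$ on $S_t\cap\operatorname{spt}h$. Therefore $\partial_\nu h=\chi'(r)\,\partial_\nu r\ge0$ on $S_t$. Lemma \ref{lem:stable} gives $h=0$ on $S_t$. This is false, since $S_t$ passes close to $p$.

\medskip\noindent\textbf{Step 3: shrinking the ball.}
Choose $\eps_j\to0$ such that $\Omega^{\eps_j}$ converges to a set $\Omega_\infty\supset\Omega$. By Step 1, $p\in\partial^i\Omega_\infty$. So $S$ is a component of $\partial^i\Omega_\infty$, again by the maximum principle. By Lemma \ref{lem:persist}, the components $S_j\subset\partial^i\Omega^{\eps_j}$ that approach $S$ are leaves for large $j$. Their graph functions satisfy $u_j\ge0$ because $\Omega^{\eps_j}\supset\Omega$. If $u_j(p)=0$ for a large $j$, then $S_j=S$ by the maximum principle. Then $\Omega^{\eps_j}$ agrees with $\Omega$ in a neighborhood of $p$ that does not depend on $j$, which contradicts Step 2.
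\end{proof}

\begin{lemma}\label{lem:jacobi}
The curvature tensor of $M$ vanishes along every leaf $S$. In Proposition \ref{prop:push} we may moreover assume that $u_j/m_j\to1$ in $C^1_{\mathrm{loc}}$ for some positive numbers $m_j\to0$.
\end{lemma}

\begin{proof}
Both $S$ and $S_j$ are totally geodesic. So $u_j$ solves a system $\nabla^2u=F(x,u,\nabla u)$, where $F$ is smooth and $F(x,0,0)=0$. Put $m_j=u_j(p)+|\nabla u_j(p)|>0$. By Gronwall's inequality along paths from $p$, the functions $u_j/m_j$ are locally bounded in $C^2$. A subsequence converges locally in $C^1$, and by the equation also in $C^2$, to a function $f\ge0$ with $f(p)+|\nabla f(p)|=1$.

Linearize the conditions $A=0$ and $\langle\nu,\bar N\rangle=-\cos\theta$. Since $A=0$ on $S$ and $\II=0$ along $\partial S$, we obtain
\begin{equation}\label{eq:jacobi}
\nabla^2f+\Rm(\cdot,\nu,\nu,\cdot)f=0\ \text{ on }S,\qquad\partial_\eta f=0\ \text{ on }\partial S .
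\end{equation}
As $\Ric(\nu,\nu)=0$, the trace of the first equation is $\Delta f=0$. By reflection, $f$ lifts to a nonnegative harmonic function on the universal cover of the double of $S$, which is the Euclidean plane. Hence $f\equiv1$, and \eqref{eq:jacobi} gives $\Rm(\cdot,\nu,\nu,\cdot)=0$. The remaining components of $\Rm$ vanish by the Gauss and Codazzi equations.
\end{proof}

It remains to reach every point. We use a nearest point argument of the kind familiar from \cite{Liu,HW2}. A penalty on $\ell$ keeps the core from being lost in the limit.

\begin{proposition}\label{prop:cover}
If $M$ contains a leaf, then every interior point of $M$ lies on a leaf.
\end{proposition}

\begin{proof}
Fix an interior point $q$. Choose a complete metric $\hat g=\lambda^2g$ on the interior of $M$ with $\lambda\ge1$, and let $\rho$ be the $\hat g$-distance from $q$. For a leaf $S$ and an interior point $p\in S$, put
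\[
\Phi(S,p)=\big(1+2|\cot\theta|\big)\rho(p)+\ell(S).
\]

We first show that $\Phi$ attains its infimum. Take a minimizing sequence $(S_j,p_j)$ with $S_j\subset\partial^i\Omega_j$. Along a subsequence, $p_j$ tends to an interior point $p$, and $\partial^i\Omega_j$ converges smoothly to a minimizing surface $\partial^i\Omega$. Its component $S$ through $p$ is flat with geodesic boundary. The shortest cores through $p_j$ are geodesics of $M$. Their lengths are bounded above, and are bounded below by the injectivity radius or by the distance to $\partial M$. So they subconverge to a closed geodesic in $S$, or to a geodesic arc orthogonal to $\partial S$ at both ends. The image of this limit is an embedded curve, and it is essential by the Gauss--Bonnet theorem. If the cores join different components of $\partial M$, so does the limit. Hence $S$ is a leaf with $\ell(S)\le\liminf\ell(S_j)$, and $(S,p)$ minimizes $\Phi$.

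Suppose that $p\ne q$. Since $p$ minimizes $\rho$ on $S$, a shortest $\hat g$-geodesic $\sigma$ from $p$ to $q$ leaves $S$ orthogonally. We may assume that it leaves in the direction $\nu$; otherwise replace every set by its complement and $\theta$ by $\pi-\theta$. Now take $S_j$ and $m_j$ from Proposition \ref{prop:push} and Lemma \ref{lem:jacobi}. The leaf $S_j$ crosses $\sigma$ at a point $p_j$ at $g$-distance $(1+o(1))m_j$ from $p$. As $\lambda\ge1$,
\[
\rho(p_j)\le\rho(p)-(1+o(1))m_j .
\]
Let $\gamma$ be a shortest core of $S$. By Lemma \ref{lem:persist}, its graph $\gamma_j$ is a core of $S_j$. The curve $\gamma$ is a geodesic of $M$, and $\langle V,\eta\rangle=\cot\theta$ at its ends, if it has any. So the first variation of length gives
\[
\ell(S_j)\le|\gamma_j|\le\ell(S)+\big(2|\cot\theta|+o(1)\big)m_j .
\]
Therefore $\Phi(S_j,p_j)\le\Phi(S,p)-(1+o(1))m_j$, which contradicts minimality. Hence $q=p\in S$.
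\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:1} and \ref{thm:2}]
As in \cite{CEM,HW}, pass to the cover $\hat M$ of $M$ that corresponds to the image of $\pi_1(\Sigma)$. The surface $\Sigma$ lifts to a copy $\hat\Sigma\subset\hat M$. This copy is minimizing, because the projection takes competitors to competitors, does not increase mass, and preserves $W(\omega)$. Every loop in $\hat M$ is homotopic to a loop in $\hat\Sigma$, and so has intersection number zero with the two-sided surface $\hat\Sigma$. Hence $\hat\Sigma=\partial^i\Omega$ for some set $\Omega$. A circle going once around the half-cylinder, or an arc across the strip, is a core. Thus $\hat\Sigma$ is a leaf.

By Proposition \ref{prop:cover} and Lemma \ref{lem:jacobi}, $\hat M$ is flat. Given $q\in\partial\hat M$, take leaves through interior points that tend to $q$. By Proposition \ref{prop:gmt}(ii), along a subsequence these leaves have boundary points that tend to $q$. So $\II=0$ at $q$ by Lemma \ref{lem:stable}. Thus $M$ is flat with totally geodesic boundary.

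The double of $M$ is therefore covered by $\R^3$. A component $\tilde M$ of the preimage of $M$ is bounded by disjoint planes. So it is a half-space or a slab, and it is the universal cover of $M$. A component $\tilde\Sigma\subset\tilde M$ of the preimage of $\Sigma$ is the intersection of $\tilde M$ with a plane transverse to $\partial\tilde M$.

If $\Sigma$ is a strip, then $\tilde\Sigma$ has two boundary lines, so $\tilde M$ is a slab. The outer normals of its two faces are opposite, and both satisfy $\langle\nu,\bar N\rangle=-\cos\theta$. Hence $\theta=\pi/2$.

If $\Sigma$ is a half-cylinder, then $\tilde\Sigma$ has connected boundary, so $\tilde M$ is a half-space. The deck transformations that preserve $\tilde\Sigma$ form an infinite cyclic group, which acts on $\tilde\Sigma$ by translations parallel to $\partial\tilde\Sigma$. They preserve orientation, so they are translations of $\tilde M$. The quotient by this group covers $M$, and up to scaling it is $\mathbb S^1\times\R^2_+$.
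\end{proof}

\end{document}
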